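\documentclass{amsart}
\usepackage{enumerate}

\title[Largest Minimal Pattern/Triple-Complete Permutation Sets]{Largest Minimal Pattern-Complete and Triple-Complete Sets of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\def\calF{\mathcal{F}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\begin{abstract}
Balandraud, Queyranne and Tardella described the largest minimal sets of permutations of $1,\dots,n$ that cover all inversions, or all ordered pairs; for $n\ge4$ these sets have $\lfloor n^2/4\rfloor$ members. We extend both results from pairs to longer tuples.
Our main theorem is that a largest minimal set covering all ordered triples has exactly $(n-2)\lfloor n^2/4\rfloor$ members when $n\ge 8$. For $n\ge9$ we describe and count all optimal sets.
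When only the tuples of a prescribed pattern must be covered, we find the exact maximum for every pattern and every~$n$.
When all ordered $k$-tuples must be covered, with $k\ge4$ fixed, we determine the maximum within a factor $3/2+o(1)$.
Finally, we show that the upper bound $(1/4+o(1))n^k$ holds for all irredundant sets, complete or not, if and only if $k\le3$.
\end{abstract}

\maketitle

Let $S_n$ be the set of permutations of $[n]:=\set{1,\dots,n}$, written as sequences.
A \emph{$k$-tuple} is a sequence of $k$ distinct indices from $[n]$, and a permutation \emph{covers} the tuples that are subsequences of it.
For $2\le k\le n$, call $Q\subseteq S_n$ \emph{$k$-complete} (\emph{triple-complete} if $k=3$) when each $k$-tuple is covered by some member of~$Q$.
A tuple $(x_1,\dots,x_k)$ has \emph{pattern} $\sigma\in S_k$ if $x_i$ is its $\sigma(i)$-th smallest entry for every~$i$.
Call $Q$ \emph{$\sigma$-complete} when each tuple of pattern $\sigma$ is covered by some member of~$Q$.
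We write $\gamma(n,k)$ and $\gamma_\sigma(n)$ for the largest cardinalities of inclusion-minimal $k$-complete and $\sigma$-complete subsets of~$S_n$, respectively.

A tuple is \emph{critical} for $Q$ if exactly one member of $Q$ covers it.
Call $Q$ \emph{$k$-irredundant} if each of its members covers a critical $k$-tuple, and let $\beta(n,k)$ be the largest cardinality of such a set.
A $k$-complete set is minimal exactly when it is $k$-irredundant, so $\gamma(n,k)\le\beta(n,k)$.

For pairs these problems are well understood.
Maurer and Rabinovitch~\cite{MR} proved that $\gamma(n,2)=\lfloor n^2/4\rfloor$ for $n\ge4$, in the language of minimal realizers of an antichain.
Balandraud, Queyranne and Tardella~\cite{BQT} obtained this value as well, proved that $\gamma_{21}(n)=\lfloor n^2/4\rfloor$ for $n\ge2$, and described and counted the optimal sets for both problems.
The inversion problem was carried over to other reflection groups by Malvenuto, M\"oseneder Frajria, Orsina and Papi~\cite{MMOP} and by Panyushev~\cite{Pan}.
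For $k\ge3$, the $k$-complete sets are known as completely scrambling families or sequence covering arrays.
Their \emph{smallest} cardinality has been studied extensively (see \cite{Spencer,Furedi,CCHZ}), but we know of no earlier work on the largest minimal ones.

\medbreak
Section~\ref{sec:patterns} settles all patterns longer than an inversion.
\begin{theorem}\label{thm:patterns}
Let $n\ge k\ge3$ and $\sigma\in S_k$.
\begin{enumerate}[(i)]
\item If $\sigma\in\set{132,213,231,312}$, then
\[
\gamma_\sigma(n)=\sum_{j=1}^{n-1}\fl{\frac{j^2}{4}}=\fl{\frac{(n^2-1)(2n-3)}{24}}.
\]
\item For every other $\sigma$, we have $\gamma_\sigma(n)=\binom nk$.
\end{enumerate}
\end{theorem}

To state our main result, consider an ordered partition $(A,B)$ of $[n]$. It is \emph{balanced} if $|A|$ and $|B|$ differ by at most one.
Let $T_k(A,B)$ be the set of $k$-tuples that start in $A$ and end in~$B$.
For $t\in T_k(A,B)$, let $F_t$ be the set of permutations that list first the indices of $B$ outside $t$ in any order, then $t$, and then the indices of $A$ outside $t$ in any order.
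Put
\[
\calF_k(A,B)=\set{F_t: t\in T_k(A,B)}.
\]
A \emph{transversal} of this family is a set obtained by choosing one permutation from each~$F_t$.
Section~\ref{sec:triples} is devoted to the following theorem.

\begin{theorem}\label{thm:triples}
\begin{enumerate}[(i)]
\item For every $n\ge8$, we have $\gamma(n,3)=(n-2)\lfloor n^2/4\rfloor$.
\item For every $n\ge9$, the largest minimal triple-complete subsets of $S_n$ are exactly the transversals of the families $\calF_3(A,B)$ with $(A,B)$ balanced.
\item For $n\ge9$, put $p=\lfloor n/2\rfloor$ and $q=\lceil n/2\rceil$. The number of these subsets is
\[
(1+q-p)\binom np\,\big[(p-2)!\,(q-1)!\big]^{pq(p-1)}\,\big[(p-1)!\,(q-2)!\big]^{pq(q-1)}.
\]
\end{enumerate}
\end{theorem}

\noindent
As in \cite{MR,BQT}, we select one critical tuple from each permutation and use Mantel's Theorem \cite{Mantel,Turan}: a triangle-free graph on $N$ vertices has at most $\lfloor N^2/4\rfloor$ edges, with equality only for the balanced complete bipartite graph.
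The selected triples with a given middle entry form a digraph, and bounding these $n$ digraphs separately gives the right value for even~$n$.
For odd $n$ that bound is too large by $(n-1)/2$.
To close this gap, and to find the optimal sets, we show that extremal digraphs at different middle entries must come from the same partition of~$[n]$.

\medbreak
Section~\ref{sec:tuples} treats tuples of any length. Let $d_j$ be the number of derangements of a $j$-element set, with $d_0=1$.
\begin{theorem}\label{thm:tuples}
\begin{enumerate}[(i)]
\item For every $k\ge3$ and $n\ge2k$,
\[
\fl{\frac{n^2}{4}}\frac{(n-2)!}{(n-k)!}\;\le\;\gamma(n,k)\;\le\;\beta(n,k)\;\le\;\sum_{j=0}^k\binom nj d_j .
\]
\item As $n\to\infty$, we have $\beta(n,k)=(\frac14+o(1))n^k$ for $k=2,3$, whereas
$\beta(n,k)\ge(\frac14+\frac1{1296}-o(1))n^k$ for every fixed $k\ge4$.
\end{enumerate}
\end{theorem}
\noindent
For fixed $k$, the ratio of the outer bounds in part~\textit{(i)} tends to $4d_k/k!$, which is at most $3/2$ and approaches $4/e$ as $k$ grows.
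We do not determine $\gamma(n,k)$ exactly for $k\ge4$.
Part~\textit{(ii)} shows that the problem changes at this point: irredundance alone gives the correct asymptotic upper bound for pairs and triples, but cannot give the constant $1/4$ for any longer tuples.

\section{Minimal Pattern-Complete Sets of Permutations}\label{sec:patterns}

We begin with part \textit{(i)} of Theorem~\ref{thm:patterns}.
Reversing all permutations, or replacing each index $x$ by $n+1-x$, shows that the four patterns listed there have the same value of $\gamma_\sigma(n)$.
So it suffices to treat $\sigma=132$, that is, the triples $(a,c,b)$ with $a<b<c$.

\begin{lemma}\label{lem:132}
For $n\ge3$, we have $\gamma_{132}(n)=\sum_{c=1}^{n}\lfloor (c-1)^2/4\rfloor$.
\end{lemma}
\begin{proof}
Let $Q$ be minimally $132$-complete, and select from each member one critical triple of pattern $132$.
Each member then covers exactly one selected triple.
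For fixed $c$, join $a$ and $b$ in $[c-1]$ whenever $(a,c,b)$ is selected.
Suppose that $a<b<b'$ form a triangle.
The member of $Q$ covering $(a,c,b')$ also covers $(b,c,b')$ if $b$ precedes $c$ in it, and $(a,c,b)$ otherwise. This is a contradiction.
Mantel's Theorem, summed over $c$, gives the upper bound.

For the lower bound, call a triple $(a,c,b)$ of pattern $132$ \emph{split} if $a\le c/2<b$.
There are $\lfloor (c-1)^2/4\rfloor$ split triples with middle entry~$c$.
For each triple $t=(a,c,b)$ of pattern $132$, split or not, let $\pi_t$ list the set
\[
\set{a}\cup\set{y\in[n]: y>c/2,\ y\ne b,\ y\ne c}
\]
in decreasing order, then $c$, and then the remaining indices in increasing order.
Then $\pi_t$ covers~$t$.
Only $c$ has a smaller entry on each side, so every triple of pattern $132$ covered by $\pi_t$ has middle entry~$c$.
No index $y\le c/2$ other than $a$ precedes $c$, and no index $y>c/2$ other than $b$ follows~$c$.
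Hence $\pi_t$ covers no split triple other than, possibly, $t$ itself.
The set of all $\pi_t$ is $132$-complete, and any minimal $132$-complete subset of it contains a different permutation for each split triple.
\end{proof}

Evaluating the sum gives part~\textit{(i)}. For the other patterns, every tuple can be covered on its own.

\begin{lemma}\label{lem:isolate}
Let $k\ge3$ and $\sigma\in S_k\setminus\set{132,213,231,312}$.
For each tuple $t$ of pattern $\sigma$, some $\pi\in S_n$ covers $t$ and no other tuple of pattern~$\sigma$.
\end{lemma}
\begin{proof}
By reversal we may assume $\sigma(1)<\sigma(k)$.
Write $t=(x_1,\dots,x_k)$. Let $x^+$ be the smallest entry of $t$ above $x_1$, and $x^-$ the largest entry of $t$ below~$x_k$.
Partition the indices outside $t$ into
\[
U=\set{y: y>x^+},\qquad E=\set{y: x^-<y<x^+},\qquad D=\set{y: y<\min(x^-,x^+)},
\]
and let
\[
\pi=U,\ x_1,\ x_2,\ E,\ x_3,\dots,x_k,\ D .
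\]
Here $E$ is listed in increasing order.
The set $U$ is listed monotonically, in the direction opposite to that of $(x_1,x_2)$, and $D$ is listed monotonically, in the direction opposite to that of $(x_{k-1},x_k)$.

Let $z=(z_1,\dots,z_k)$ have pattern $\sigma$ and be covered by~$\pi$.
If $z$ meets $U$, then $z_1$ is its only entry in~$U$.
The $k-\sigma(1)$ entries of $z$ above $z_1$ are then entries of $t$ above $x^+$, but $t$ has only $k-\sigma(1)-1$ such entries.
So $z$ avoids~$U$.
If $z$ meets $D$, then $z_k$ is its only entry in~$D$.
The $\sigma(k)-1$ entries of $z$ below $z_k$ are then entries of $t$ below $x^-$, but $t$ has only $\sigma(k)-2$ such entries.
So $z$ avoids $D$ too, and $z=t$ if $E$ is empty.

Suppose that $E\ne\emptyset$. Then $\sigma(k)=\sigma(1)+1$, $x^-=x_1$ and $x^+=x_k$, and the hypothesis on $\sigma$ gives $k\ge4$.
Counting the entries below $z_1$ and above $z_k$ shows that $x_1\le z_1<z_k\le x_k$.
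Thus $z_1$ and $z_k$ belong to the increasing subsequence $x_1,E,x_k$ of~$\pi$.
No other entry of $z$ belongs to this subsequence, because none has its value between $z_1$ and~$z_k$.
Therefore $(z_2,\dots,z_{k-1})=(x_2,\dots,x_{k-1})$.
As $E$ is placed between $x_2$ and $x_{k-1}$, we conclude that $z=t$.
\end{proof}

There are $\binom nk$ tuples of pattern $\sigma$, and different members of a minimal $\sigma$-complete set cover different critical ones. Thus $\gamma_\sigma(n)\le\binom nk$.
Lemma~\ref{lem:isolate} shows that this bound is attained, and Theorem~\ref{thm:patterns} follows.

\section{Minimal Triple-Complete Sets of Permutations}\label{sec:triples}

We first bound $\gamma(n,3)$ from above, then give the construction, and finally determine the optimal sets.

Our digraphs have no loops or parallel arcs, but opposite arcs are allowed. We identify a digraph $G$ with its set of arcs.
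An arc $(a,c)$ is a \emph{shortcut} if $G$ contains another directed path from $a$ to~$c$.
The following consequence of Mantel's Theorem is folklore; we include a proof since we need a gap in the bound.

\begin{lemma}\label{lem:digraph}
A shortcut-free digraph $G$ on $N$ vertices has at most
\[
h(N):=\max\set{2N-2,\ \lfloor N^2/4\rfloor}
\]
arcs, and $h(N)=\lfloor N^2/4\rfloor$ for $N\ge7$.
If $N\ge8$ and $|G|\ge\lfloor N^2/4\rfloor-1$, then $G$ is acyclic and its underlying graph is triangle-free.
\end{lemma}
\begin{proof}
Let $G$ have $s$ strong components.
In a component with $r$ vertices, the union of a spanning in-tree and a spanning out-tree with a common root is strongly connected. Any further arc in the component would be a shortcut, so it has at most $2r-2$ arcs.
At most one arc joins two given components.
No three components are pairwise joined, since the three arcs cannot be cyclically oriented and so one of them would be a shortcut.
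By Mantel's Theorem,
\[
|G|\le 2(N-s)+\lfloor s^2/4\rfloor .
\]
The increments $\lfloor s/2\rfloor-2$ of the right side are nondecreasing in $s$, so its maximum over an interval is attained at an endpoint. This gives $|G|\le h(N)$.
If $G$ has a directed cycle, then $s\le N-1$, and so $|G|\le\max\{2N-2,\,2+\lfloor(N-1)^2/4\rfloor\}$. For $N\ge8$ this is at most $\lfloor N^2/4\rfloor-2$.
If $G$ is acyclic, its components are its vertices, and we have already excluded triangles.
\end{proof}

Let $Q\subseteq S_n$ be $3$-irredundant.
Select one critical triple from each member of $Q$, and let $T$ be the set of selected triples.
Then $|T|=|Q|$, and each member of $Q$ covers exactly one triple of~$T$.
Write $q_{a,b,c}$ for the member covering $(a,b,c)\in T$.
The \emph{link} of an index $b$ is the digraph
\[
G_b=\set{(a,c):(a,b,c)\in T}
\]
on the vertex set $[n]\setminus\set b$. Thus $|Q|=\sum_b|G_b|$.

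\begin{lemma}\label{lem:links}
Every link is shortcut-free. If $Q$ is triple-complete, then no link contains two arc-disjoint directed paths from a vertex $a$ to a vertex $c\ne a$.
\end{lemma}
\begin{proof}
Suppose that $\pi\in Q$ covers $(a,b,c)$.
Every directed path from $a$ to $c$ in $G_b$ has an arc $(x,y)$ with $x$ before $b$ and $y$ after $b$ in~$\pi$.
Since $\pi$ covers only one selected triple, there is at most one such arc, so any two of these paths share an arc.
A suitable $\pi$ exists whenever $(a,c)\in G_b$, and it exists for all $a\ne c$ when $Q$ is triple-complete.
\end{proof}

\begin{corollary}\label{cor:upper}
For $n\ge8$, we have $\gamma(n,3)\le\beta(n,3)\le n\lfloor(n-1)^2/4\rfloor$.
\end{corollary}

We give the construction for every $k\ge3$, since it is used again in Section~\ref{sec:tuples}.

\begin{lemma}\label{lem:construction}
Let $k\ge3$ and let $(A,B)$ be an ordered partition of $[n]$.
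\begin{enumerate}[(a)]
\item For $t\in T_k(A,B)$, a permutation lies in $F_t$ if and only if it covers $t$ and no other tuple of $T_k(A,B)$. In particular, the sets $F_t$ are pairwise disjoint.
\item If $|A|,|B|\ge k$, every transversal of $\calF_k(A,B)$ is minimally $k$-complete.
\item If $|A|,|B|\ge k+1$, the set of critical $k$-tuples of every such transversal is exactly $T_k(A,B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $t=(x_1,\dots,x_k)$. In a member of $F_t$, the first entry from $A$ is $x_1$, the last entry from $B$ is $x_k$, and the stretch from one to the other is~$t$. So no other tuple of $T_k(A,B)$ is covered.
Conversely, suppose that $\pi$ covers $t$ and no other tuple of $T_k(A,B)$.
An index of $A$ before $x_1$ could replace $x_1$, and an index of $B$ after $x_k$ could replace~$x_k$.
An index outside $t$ placed between $x_1$ and $x_k$ could be used instead of~$x_2$.
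None of these can occur, so $\pi\in F_t$. This proves~(a).

Now take a transversal. By (a), all tuples of $T_k(A,B)$ are critical for it.
Let $s=(s_1,\dots,s_k)\notin T_k(A,B)$.
If $s_1\in B$, replace $s_1$ by an index of $A$ outside~$s$.
If $s_k\in A$, replace $s_k$ by an index of $B$ outside~$s$.
Such indices exist when $|A|,|B|\ge k$, and the result is a tuple $t\in T_k(A,B)$.
In every member of $F_t$, a replaced $s_1$ precedes $t$ and a replaced $s_k$ follows $t$, so $s$ is covered. This proves~(b).
When $|A|,|B|\ge k+1$ there are at least two choices for $t$, so $s$ is not critical. This proves~(c).
\end{proof}

\begin{corollary}\label{cor:lower}
For $k\ge3$ and $n\ge2k$, we have $\gamma(n,k)\ge\lfloor n^2/4\rfloor\,(n-2)!/(n-k)!$.
\end{corollary}

For $k=3$ and even $n\ge8$, the bounds in Corollaries~\ref{cor:upper} and~\ref{cor:lower} both equal $n^2(n-2)/4$.
This proves part \textit{(i)} of Theorem~\ref{thm:triples} for even~$n$.

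\medbreak
For the rest of this section, let $n\ge9$ and let $Q$ be a largest minimal triple-complete subset of $S_n$, with a fixed selection~$T$.
Our aim is to show that $T=T_3(A,B)$ for a balanced partition.
Call an index $b$ \emph{full} if $|G_b|=\lfloor(n-1)^2/4\rfloor$.

\begin{lemma}\label{lem:full}
If $b$ is full, then $G_b=X_b\times Y_b$ for a balanced partition $(X_b,Y_b)$ of $[n]\setminus\set b$. In particular, $|X_b|,|Y_b|\ge4$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:digraph} and Mantel's Theorem, $G_b$ is an acyclic orientation of a balanced complete bipartite graph.
Suppose it contains arcs $(x,y)$ and $(y,x')$, and take $y'\ne y$ on the same side as~$y$.
There are four ways to join $y'$ to $x$ and~$x'$:
\begin{itemize}
\item The arcs $(x,y')$ and $(y',x')$ give two arc-disjoint paths from $x$ to~$x'$.
\item The arcs $(x',y')$ and $(y',x)$ give a directed cycle.
\item The arcs $(x,y')$ and $(x',y')$ make $(x,y')$ a shortcut.
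\item The arcs $(y',x)$ and $(y',x')$ make $(y',x')$ a shortcut.
\end{itemize}
All four are impossible. So each vertex is a source or a sink, and the sources and the sinks form the two sides of the graph.
\end{proof}

Reversing all members of $Q$ and all triples of $T$ exchanges $X_b$ with $Y_b$ for each full~$b$. We call the statements obtained in this way \emph{dual}.

Let $b$ be full, $a\in X_b$ and $c\in Y_b$.
Since $q_{a,b,c}$ covers no selected triple except $(a,b,c)$, the sets of entries before and after $b$ in it are, respectively,
\[
L=(Y_b\setminus\set c)\cup\set a\qquad\text{and}\qquad R=(X_b\setminus\set a)\cup\set c .
\]
We call $L$ and $R$ the left and right \emph{halves} of $q_{a,b,c}$.
The next lemma relates different links to each other.

\begin{lemma}\label{lem:halves}
Let $b$ be full. The following statements and their duals hold.
\begin{enumerate}[(a)]
\item If a full index $v$ lies in the left half of $q_{a,b,c}$, then no index of $X_v$ precedes $v$ in $q_{a,b,c}$.
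\item Let $Z\subseteq[n]\setminus\set b$ satisfy $|Z|\le3$ and $|Z\cap X_b|\le1$. For each $z\notin Z$, some $q_{a,b,c}$ has a left half that contains $Z$ but not~$z$.
\item Let $Z$ be as in (b), and let $u,w\in Z$. Suppose that $u$ precedes $w$ in every $q_{a,b,c}$ whose left half contains~$Z$. Then every arc of $G_w$ leaving $u$ ends in~$Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The permutation covers no selected triple with middle entry~$v$.
So if some $x\in X_v$ precedes $v$, then all of $Y_v$ precedes~$v$.
This gives $|Y_b|=|L|\ge|Y_v|+2$, although $|Y_b|$ and $|Y_v|$ differ by at most one.

(b) Let $a$ be the element of $Z\cap X_b$ if there is one, and any element of $X_b\setminus\set z$ otherwise.
Let $c=z$ if $z\in Y_b$, and let $c$ be any element of $Y_b\setminus Z$ otherwise.

(c) For $z\notin Z$, the permutation given by (b) covers $(u,w,z)$. As $w\ne b$, this triple is not selected.
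\end{proof}

Two distinct full indices $u,v$ form an \emph{$X$-pair} if $u\in X_v$ and $v\in X_u$, and a \emph{$Y$-pair} if $u\in Y_v$ and $v\in Y_u$.
Otherwise they form a \emph{mixed pair}. We write $u\to v$ for a mixed pair with $u\in X_v$ and $v\in Y_u$.
The \emph{degree} of a vertex in a link is the total number of arcs entering or leaving it.

\begin{lemma}\label{lem:pairs}
\begin{enumerate}[(a)]
\item If $u$ belongs to an $X$-pair, then $u\in X_b$ for every full $b\ne u$. The dual statement holds for $Y$-pairs.
\item Suppose that there are at least four full indices. If $u\to v$ and $w\in X_u\cap Y_v$, then $u$ or $v$ has degree at most one in~$G_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\set{u,v}$ be an $X$-pair and suppose that $u\in Y_b$. Then $b\ne v$.
By Lemma~\ref{lem:halves}(b), both $u$ and $v$ lie in the left half of some $q_{a,b,c}$.
By Lemma~\ref{lem:halves}(a), neither can precede the other there, a contradiction.

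(b) Apply Lemma~\ref{lem:halves} with $b=v$ and $Z=\set{u,w}$.
Since $w\in X_u$, the index $u$ precedes $w$ whenever both are in a left half. Hence no arc of $G_w$ leaves~$u$.
Dually, with $b=u$ and $Z=\set{v,w}$, no arc of $G_w$ enters~$v$.

Now put $Z=\set{u,v,w}$ and choose a full index $b\notin Z$. There are two cases.
\begin{itemize}
\item Suppose that $|Z\cap X_b|\le1$. Since $u\in X_v$ and $w\in X_u$, a left half containing $Z$ lists it in the order $v,u,w$.
By Lemma~\ref{lem:halves}(c), the only arc of $G_w$ that can leave $v$ is $(v,u)$. So $v$ has degree at most one.
\item Otherwise $|Z\cap Y_b|\le1$. Since $w\in Y_v$ and $v\in Y_u$, a right half containing $Z$ lists it in the order $w,v,u$.
By the dual of Lemma~\ref{lem:halves}(c), the only arc of $G_w$ that can enter $u$ is $(v,u)$. So $u$ has degree at most one.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:even}
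If $n=2m\ge10$, then $T=T_3(A,B)$ for a balanced partition $(A,B)$.
\end{lemma}
\begin{proof}
The bound of Corollary~\ref{cor:upper} is attained, so all indices are full, and $|X_b|,|Y_b|\in\set{m-1,m}$ for every~$b$.
Let $A$ be the union of the $X$-pairs and $B$ the union of the $Y$-pairs.
By Lemma~\ref{lem:pairs}(a),
\begin{equation}\label{eq:AB}
A\setminus\set b\subseteq X_b\quad\text{and}\quad B\setminus\set b\subseteq Y_b\qquad\text{for all } b\in[n].
\end{equation}
In particular, $A$ and $B$ are disjoint.
If $v\in A$ and $u\in X_v$, then $\set{u,v}$ is an $X$-pair by~\eqref{eq:AB}. Hence $X_v=A\setminus\set v$.
Thus $A$ is empty or has $m$ or $m+1$ elements, and dually so does~$B$.
If both sets are nonempty, then $|A|=|B|=m$, and \eqref{eq:AB} gives $T=T_3(A,B)$.

Otherwise $W=[n]\setminus(A\cup B)$ has at least $m-1\ge4$ elements.
All pairs in $W$ are mixed, so $\to$ is a tournament on~$W$.
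A cycle $u\to v\to w\to u$ would have $w\in X_u\cap Y_v$. This contradicts Lemma~\ref{lem:pairs}(b), because every degree in the full link $G_w$ is at least four.
So the tournament is transitive.
For $v\in W$ we have $X_v=A\cup\set{u\in W:u\to v}$.
Hence $|X_v|$ takes $|W|\ge4$ different values, a contradiction.
\end{proof}

\begin{lemma}\label{lem:odd}
If $n=2m+1\ge9$, then $T=T_3(A,B)$ for a balanced partition $(A,B)$.
\end{lemma}
\begin{proof}
Put $\delta_b=m^2-|G_b|\ge0$. Corollary~\ref{cor:lower} gives $|Q|\ge m(m+1)(2m-1)=nm^2-m$, so
\begin{equation}\label{eq:deficit}
\sum_{b\in[n]}\delta_b\le m .
\end{equation}
Therefore the set $P$ of full indices satisfies $|P|\ge m+1\ge5$. For $b\in P$ we have $|X_b|=|Y_b|=m$.

Consider a subset $K\subseteq P$ containing no mixed pair.
By Lemma~\ref{lem:pairs}(a), no index belongs to both an $X$-pair and a $Y$-pair, so all pairs in $K$ are of the same type.
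For $v\in K$, the set $K\setminus\set v$ is then contained in $X_v$ or in~$Y_v$. Hence
\begin{equation}\label{eq:K}
|K|\le m+1 .
\end{equation}

We claim that $P$ itself contains no mixed pair.
Suppose that $u\to v$. The set $X_u$ has $m$ elements, none equal to $u$ or $v$, while $X_v\setminus\set u$ has only $m-1$.
So there is an index $w\in X_u\cap Y_v$.
By Lemma~\ref{lem:pairs}(b), one of $u,v$ has degree at most one in~$G_w$.
Deleting that vertex and applying Lemma~\ref{lem:digraph}, we obtain
\[
|G_w|\le h(2m-1)+1=m^2-m+1,
\]
that is, $\delta_w\ge m-1$.
By~\eqref{eq:deficit}, only one index can have so large a deficit, so every mixed pair leads to the same~$w$.
Also by~\eqref{eq:deficit}, $|P|\ge2m-1$.

Let $J$ be the set of full indices of degree at most one in~$G_w$.
It meets every mixed pair, so \eqref{eq:K} applied to $P\setminus J$ gives $|J|\ge|P|-m-1\ge2$.
Deleting two vertices of $J$ gives $|G_w|\le h(2m-2)+2$.
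\begin{itemize}
\item If $m\ge5$, then $\delta_w\ge m^2-(m-1)^2-2=2m-3>m$.
\item If $m=4$, then $|G_w|\le12$ and $\delta_w\ge4$. By~\eqref{eq:deficit} we have $|P|=8$, so $|J|\ge3$. Deleting three vertices of $J$ gives $|G_w|\le h(5)+3=11$, and $\delta_w\ge5>m$.
\end{itemize}
Both cases contradict~\eqref{eq:deficit}, and the claim follows.

By~\eqref{eq:K} we now have $|P|=m+1$, and by duality we may assume that all pairs in $P$ are $Y$-pairs.
Put $B=P$ and $A=[n]\setminus B$. Then $G_b=A\times(B\setminus\set b)$ for every $b\in B$.
The $m$ indices of $A$ are not full, so \eqref{eq:deficit} gives $|G_w|=m^2-1$ for every $w\in A$.

It remains to identify $G_w$ for $w\in A$.
Given $u\in B$, apply Lemma~\ref{lem:halves} with any $b\in B\setminus\set u$ and $Z=\set{u,w}$.
Since $w\in X_u$, it shows that no arc of $G_w$ leaves~$u$.
By Lemma~\ref{lem:digraph}, $G_w$ is an orientation of a triangle-free graph.
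Take a maximal matching in the subgraph induced by the $m-1$ vertices of $A\setminus\set w$, and let $\nu$ be its size.
Each vertex of $B$ has at most $m-1-\nu$ neighbors.
Every edge inside $A\setminus\set w$ meets the matching, and each matching edge meets at most $m-2$ such edges, itself included. Hence
\[
m^2-1=|G_w|\le(m+1)(m-1-\nu)+\nu(m-2)=m^2-1-3\nu .
\]
So $\nu=0$ and $G_w=(A\setminus\set w)\times B$. This proves that $T=T_3(A,B)$.
\end{proof}

Lemma~\ref{lem:odd} gives part \textit{(i)} of Theorem~\ref{thm:triples} for odd~$n$.
For every $n\ge9$, Lemmas~\ref{lem:even} and~\ref{lem:odd} together with Lemma~\ref{lem:construction}(a) show that $Q$ is a transversal of $\calF_3(A,B)$ for a balanced partition.
Lemma~\ref{lem:construction}(b) gives the converse, which proves part~\textit{(ii)}.

By Lemma~\ref{lem:construction}(c), a transversal determines $T_3(A,B)$, and hence the ordered partition $(A,B)$.
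There are $(1+q-p)\binom np$ balanced ordered partitions.
For each of them, $pq(p-1)$ triples $t\in T_3(A,B)$ have their middle entry in one part, of size $p$, and these satisfy $|F_t|=(p-2)!\,(q-1)!$.
The other $pq(q-1)$ triples satisfy $|F_t|=(p-1)!\,(q-2)!$.
This proves part \textit{(iii)} and completes the proof of Theorem~\ref{thm:triples}.

\begin{remark}
Some lower bound on $n$ is needed in Theorem~\ref{thm:triples}, since $\gamma(3,3)=6$. We have not determined $\gamma(n,3)$ for $4\le n\le7$.
\end{remark}

\section{Minimal $k$-Complete and $k$-Irredundant Sets of Permutations}\label{sec:tuples}

We now prove Theorem~\ref{thm:tuples}. The lower bound in part \textit{(i)} is Corollary~\ref{cor:lower}.
The upper bound comes from a dimension count.
The dimension in question is known from the study of incomplete rankings by Cl\'emen\c{c}on, Jakubowicz and Sibony~\cite{CJS}, which builds on~\cite{RSW}.
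We give a short proof of the inequality we need, using Radford's triangularity argument for shuffles of Lyndon words~\cite{Radford}.

\begin{lemma}\label{lem:rank}
For $2\le k\le n$, we have $\beta(n,k)\le\sum_{j=0}^k\binom nj d_j$.
\end{lemma}
\begin{proof}
For a tuple $t$, let $f_t:S_n\to\mathbb R$ be the indicator function of the permutations covering~$t$. Thus $f_t=1$ when $t$ has length $0$ or~$1$.
Select one critical $k$-tuple from each member of a $k$-irredundant set~$Q$.
On $Q$, the corresponding functions are the indicators of the individual members, so they are linearly independent.
It therefore suffices to bound the dimension of the span of all $f_t$ with $t$ of length at most~$k$.

Cut $t$ into blocks $b_1,\dots,b_r$, starting a new block at each entry that is smaller than all earlier entries.
Call $t$ \emph{reduced} if no block has length one.
Reading the blocks as cycles is a bijection from the orderings of a set to the permutations of that set. So there are $\binom nj d_j$ reduced tuples of length~$j$.

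We have
\begin{equation}\label{eq:shuffle}
f_{b_1}\cdots f_{b_r}=\sum_s f_s,
\end{equation}
where $s$ runs over the orderings of the entries of $t$ that contain every block as a subsequence.
The tuple $t$ is the lexicographically largest of these.
Indeed, at the first position where $s$ differs from $t$, the tuple $t$ has an entry of some block $b_i$, while $s$ has the first entry of a later block, which is smaller.

If $t$ is not reduced, one factor on the left of~\eqref{eq:shuffle} equals $1$ and can be omitted. The product is then also a sum of functions of shorter tuples.
So $f_t$ is a linear combination of functions $f_s$ in which $s$ is shorter than $t$, or has the same length and is lexicographically smaller.
By induction, the functions of the reduced tuples of length at most $k$ span the whole space.
\end{proof}

This proves part~\textit{(i)}.
For $k=3$, part \textit{(ii)} follows from Corollaries~\ref{cor:upper} and~\ref{cor:lower}.
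For $k=2$, the selected critical pairs form a shortcut-free digraph, because a permutation covering $(a,c)$ covers an arc of every directed path from $a$ to~$c$.
Hence $\beta(n,2)\le h(n)$, while $\beta(n,2)\ge\gamma(n,2)=\lfloor n^2/4\rfloor$ for $n\ge4$ by \cite{MR,BQT}.
The following construction handles all remaining~$k$.

\begin{lemma}\label{lem:beyond}
For every fixed $k\ge4$, we have $\beta(n,k)\ge(\frac14+\frac1{1296}-o(1))n^k$.
\end{lemma}
\begin{proof}
Partition $[n]$ into sets $A',B'$ of size $n/3+O(1)$ and sets $C,D$ of size $n/6+O(1)$.
Put $A=A'\cup D$ and $B=B'\cup C$.
Call $t=(x_1,\dots,x_k)$ \emph{special} if
\[
x_2\in C,\qquad x_3\notin B',\qquad x_{k-2}\notin A',\qquad x_{k-1}\in D .
\]
This condition does not involve $x_1$ or~$x_k$.
We define three disjoint sets of tuples, and a permutation $\pi_t$ for each of their members.
In these permutations, the name of a set stands for its elements outside $t$, in any order.
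\begin{itemize}
\item $R_0$ consists of the non-special tuples with $x_1\in A$ and $x_k\in B$. Here
\[\pi_t=C,\ B',\ x_1,\dots,x_k,\ A',\ D.\]
\item $R_1$ consists of the special tuples with $x_1\in B'$ and $x_k\in B$. Here
\[\pi_t=C,\ x_1,\ x_2,\ B',\ x_3,\dots,x_k,\ A',\ D.\]
\item $R_2$ consists of the special tuples with $x_1\in A$ and $x_k\in A'$. Here
\[\pi_t=C,\ B',\ x_1,\dots,x_{k-2},\ A',\ x_{k-1},\ x_k,\ D.\]
\end{itemize}

Let $t$ and $z=(z_1,\dots,z_k)$ belong to $R_0\cup R_1\cup R_2$, and suppose that $\pi_t$ covers~$z$. We show that $z=t$.
Reversing all sequences, while exchanging $A'$ with $B'$ and $C$ with $D$, preserves the construction and exchanges $R_1$ with~$R_2$.
So we may assume that $t\in R_0\cup R_1$. Then $x_1\notin C$ and $x_k\notin D$.

First let $z\in R_0$.
If $t\in R_0$, then $z=t$ by Lemma~\ref{lem:construction}(a).
If $t\in R_1$, then no index of $A$ precedes $x_3$ in $\pi_t$, and no index of $B$ follows~$x_k$. This leaves only $k-2$ positions for $z$, which is impossible.

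Now let $z\in R_1\cup R_2$.
Since $z_1\notin C$ and $z_2\in C$, the entry $z_2$ is not in the initial block $C$ of $\pi_t$. So it is one of $x_2,\dots,x_k$.
In the same way, $z_{k-1}$ is one of $x_1,\dots,x_{k-1}$.
If $t\in R_0$, it follows that $(z_2,\dots,z_{k-1})=(x_2,\dots,x_{k-1})$. This is impossible, as $z$ is special and $t$ is not.
So $t\in R_1$.
The entry $z_3$ follows $x_2$ and is not in $B'$, so it does not precede~$x_3$.
Hence $(z_3,\dots,z_{k-1})=(x_3,\dots,x_{k-1})$, and then $z_2=x_2$ and $z_1=x_1$.
Thus $z_1\in B'$, so $z\in R_1$ and $z_k\in B$. The only index of $B$ after $x_{k-1}$ is $x_k$, so $z=t$.

Therefore the permutations $\pi_t$ are distinct and form a $k$-irredundant set.
The proportion of special tuples tends to a limit $\alpha$, where $\alpha=1/36$ for $k=4$, $\alpha=1/108$ for $k=5$, and $\alpha=1/81$ for $k\ge6$. Consequently
\[
\frac{|R_0|+|R_1|+|R_2|}{n^k}\longrightarrow\frac{1-\alpha}{4}+\frac\alpha6+\frac\alpha6=\frac14+\frac{\alpha}{12}\ge\frac14+\frac1{1296}.\qedhere
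\]
\end{proof}

This finishes the proof of Theorem~\ref{thm:tuples}.

\begin{remark}
The set constructed in Lemma~\ref{lem:beyond} is not $k$-complete, since it covers no special tuple of $T_k(A,B)$. It therefore gives no lower bound on $\gamma(n,k)$.
It remains open whether Corollary~\ref{cor:lower} is sharp for each fixed $k\ge4$ and all large~$n$.
By Lemma~\ref{lem:beyond}, any proof of this would have to use completeness even to obtain the leading term.
\end{remark}

\end{document}
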